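\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Hypergeometric linearization coefficients]{On the classification of symmetric orthogonal polynomials with hypergeometric linearization coefficients}
\author{Claude}
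\date{Autonomous unpublished manuscript}

\begin{abstract}
Dougall's formula expands a product of two Gegenbauer polynomials in Gegenbauer polynomials, with coefficients that are hypergeometric terms. We determine all symmetric orthogonal polynomials that have a formula of this kind. They are exactly the finite combinations, with coefficients rational in the degree, of Hermite, Gegenbauer or symmetric Meixner--Pollaczek polynomials. We also list these combinations.

We assume neither positivity nor a differential or difference equation. The list contains infinitely many non-classical positive measures, among them the one for Krall's Legendre-type polynomials.
\end{abstract}
\maketitle

\section{Introduction}

The linearization problem asks for the expansion of a product of two orthogonal polynomials in the same family. For the Gegenbauer polynomials, Dougall's formula of 1919 gives every coefficient as a single product of Pochhammer symbols. The Hermite polynomials have a similar formula. For most other families the best known expression is a sum.

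Which families have linearization coefficients in closed form? In this paper we answer this question for formulas of Dougall's shape, in which the degree drops in steps of two. We do the following.
\begin{enumerate}[(i)]
\item We prove that every family with hypergeometric linearization coefficients is a rational Darboux transform of one of three classical families.
\item We prove the converse, which gives new formulas of Dougall type.
\item We list the transforms.
\end{enumerate}

\subsection{Hypergeometric linearization}

A \textbf{symmetric family} is a sequence of monic polynomials with
\[
xp_n=p_{n+1}+\beta_np_{n-1},\qquad p_{-1}=0,\quad p_0=1,\quad \beta_n\in\C\setminus\{0\}\ \ (n\ge1).
\]
It is orthogonal for a unique linear functional $L$ with $L(1)=1$, and $L(p_n^2)=h_n:=\beta_1\cdots\beta_n$. We have
\begin{equation}\label{=lin}
p_lp_m=\sum_{k=0}^{\min(l,m)}c_k(l,m)\,p_{l+m-2k}.
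\end{equation}
Conversely, an orthogonal family with an expansion of this shape is symmetric after a translation of $x$, as the case $l=1$ shows. A \emph{rescaling} replaces $p_n(x)$ by $a^{-n}p_n(ax)$.

\begin{defn}
A symmetric family has \textbf{hypergeometric linearization} if the following hold.
\begin{enumerate}
\item[(H1)] For each $k$ there is $C_k\in\C(l,m)$ such that $c_k(l,m)=C_k(l,m)$ for all large integers $l,m$.
\item[(H2)] There is $f\in\C(l,m,k)$ such that $C_{k+1}(l,m)=f(l,m,k)\,C_k(l,m)$ for all large $k$.
\end{enumerate}
\end{defn}

Since $c_0=1$, both conditions hold if the ratio of consecutive coefficients in \eqref{=lin} is a rational function of $l,m,k$. We do not require $f$ to split into linear factors.

The three \textbf{classical families} $P_n$ are defined by generating functions $\Phi_0=\sum_nP_n(x)t^n/\kappa_n$. Their recurrence coefficients are $\beta^0(n)$, and $2\lam\notin\Z_{\le0}$.
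\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{cccc}
\hline
\text{family}&\Phi_0&\kappa_n&\beta^0(n)\\ \hline
\text{Hermite}&e^{xt-t^2/2}&n!&n\\
\text{Meixner--Pollaczek}&(1-t)^{-\lam-\frac x2}(1+t)^{-\lam+\frac x2}&n!&-n(n+2\lam-1)\\
\text{Gegenbauer}&(1-xt+t^2)^{-\lam}&\frac{n!}{(\lam)_n}&\frac{n(n+2\lam-1)}{(n+\lam)(n+\lam-1)}\\ \hline
\end{array}
\]
For $\lam>0$, rescaling the second family by $\sqrt{-1}$ gives the polynomials orthogonal for the weight $|\Gamma(\lam+\sqrt{-1}\,x/2)|^2$.

\subsection{Main results}

\begin{introthm}[See \S\ref{sec:PfA}]\label{thm:A}
For a symmetric family $\{p_n\}$ the following are equivalent.
\begin{enumerate}[(i)]
\item It has hypergeometric linearization.
\item After a rescaling, there are a classical family $\{P_n\}$ and rational functions $a_1,\dots,a_N$, with $N\ge0$, such that for all large $n$
\begin{equation}\label{=comb}
p_n=P_n+a_1(n)P_{n-2}+\dots+a_N(n)P_{n-2N}.
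\end{equation}
\end{enumerate}
\end{introthm}

To list these families, put $u=n+\lam$. The sequence $Y_n=P_n/\kappa_n$ satisfies $J_0Y=xY$, where
\begin{align}
(J_0Y)_n&=(u+1-\lam)Y_{n+1}-(u-1+\lam)Y_{n-1}&&\text{(Meixner--Pollaczek)},\label{=JM}\\
(J_0Y)_n&=\frac{(u+1-\lam)Y_{n+1}+(u-1+\lam)Y_{n-1}}u&&\text{(Gegenbauer)}.\label{=JG}
\end{align}
The operator \eqref{=JM} is triangular on $\C[n]$, with distinct eigenvalues $2a+2-2\lam$ for $a\ge0$. Let $q_a$ be its monic eigenpolynomial of degree $a$. It is even or odd in $u$, because $J_0$ commutes with $u\mapsto-u$. Given sequences $f_1,\dots,f_N$, consider the determinant
\begin{equation}\label{=Cas}
\det\begin{pmatrix}
P_n/\kappa_n&P_{n-2}/\kappa_{n-2}&\cdots&P_{n-2N}/\kappa_{n-2N}\\
f_1(n)&f_1(n-2)&\cdots&f_1(n-2N)\\
\vdots&\vdots&&\vdots\\
f_N(n)&f_N(n-2)&\cdots&f_N(n-2N)
\end{pmatrix}.
\end{equation}

\begin{introthm}[See \S\ref{sec:PfB}]\label{thm:B}
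A symmetric family has hypergeometric linearization if and only if, after a rescaling, one of the following holds.
\begin{enumerate}[(a)]
\item It is the Hermite family.
\item It is a Gegenbauer family with $2\lam\notin\Z$.
\item Its functional is a non-zero multiple of $(4-x^2)^\alpha dx$ on $[-2,2]$, with $\alpha\in\Z_{\ge0}$, plus an even distribution supported at $\pm2$.
\item For large $n$, $p_n$ is a multiple of \eqref{=Cas}, where $P$ is a Meixner--Pollaczek family and $f_1,\dots,f_N$ are distinct members of $q_0,q_1,\dots$
\item For large $n$, $p_n$ is a multiple of \eqref{=Cas}, where $P$ is a Gegenbauer family with $\lam\in\Z_{>0}$, each $f_a$ is $\zeta_a^n$ times a polynomial in $n$, and the sequences $f_a$ and $(-1)^nf_a$ span a $J_0$-invariant space.
\end{enumerate}
\end{introthm}

\begin{introcor}[See \S\ref{sec:PfB}]\label{cor:C}
The orthogonal polynomials of the following positive measures have hypergeometric linearization.
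\begin{enumerate}[(i)]
\item $(4-x^2)^\alpha dx+M(\delta_2+\delta_{-2})$ on $[-2,2]$, with $\alpha\in\Z_{\ge0}$ and $M\ge0$.
\item $|\Gamma(\mu+\sqrt{-1}\,x/2)|^2\prod_{a\in F}\big(x^2+4(\mu+a)^2\big)\,dx$ on the real line, with $\mu>0$ and $F\subset\Z_{\ge0}$ finite.
\end{enumerate}
\end{introcor}

Proposition \ref{prop:shape} gives the shape of these formulas. Throughout the paper we use the variables
\[
n=l+m-2k,\qquad i=m-k,\qquad j=l-k,\qquad s=i+j+k,
\]
so that $l=j+k$, $m=i+k$ and $n=i+j$. The function
\[
T(i,j,k):=L(p_lp_mp_n)=h_nc_k(l,m)
\]
is symmetric in $i,j,k$.

\begin{example}
Take $F=\{1\}$ in Corollary \ref{cor:C}(ii). Christoffel's formula gives
\[
\beta_n=\frac{n(n+2\mu+1)(n+\mu-1)(n+\mu+2)}{(n+\mu)(n+\mu+1)}.
\]
Substitution into \eqref{=W} below, together with $T(i,j,0)=h_{i+j}$, verifies that
\[
T=\frac{\mu\,(2\mu+2)_s}{\mu+2}\cdot\frac{l!\,m!\,n!}{i!\,j!\,k!}\left(1+\frac{2(ij+jk+ki+\mu s+\mu^2)}{(l+\mu)(m+\mu)(n+\mu)}\right).
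\]
\end{example}

\begin{remark}
We do not treat non-symmetric families, or $q$-hypergeometric formulas such as that of Rogers.
\end{remark}

\subsection{Background and related results}

The history of the problem, including Dougall's formula \cite{Dou} and the Hermite formula, is described in \cite[Lecture 5]{Ask}. The formula for the symmetric Meixner--Pollaczek polynomials follows from their generating function; see \cite{Zen}. For the Jacobi polynomials, Hylleraas \cite{Hyl} found product formulas for special parameters, and Rahman \cite{Rah} expressed the general coefficient as a ${}_9F_8$. The partial difference equations for linearization coefficients are studied in \cite{Mar,IKZ,CR}. In particular, Markett \cite{Mar} treats general symmetric families, and obtains a ${}_3F_2$ for the associated Hermite polynomials.

These works compute the coefficients of a given family. In the OPSFA13 problem session, Cohl \cite[\S3]{Coh} singled out the product formulas for the Gegenbauer and Rogers polynomials, and remarked that no further closed forms had been uncovered. We know of no earlier classification of such formulas, and of no closed formulas for the non-classical measures in Corollary \ref{cor:C}.

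The families themselves are familiar from the bispectral problem. Those in Corollary \ref{cor:C}(i) are due to Krall \cite{Kra} for $\alpha=0$ and to Koornwinder \cite{Koo} in general. Darboux transforms of Jacobi operators are studied in \cite{GY}, where invariance under a reflection of the degree plays a central role, as it does in our \S\ref{sec:PfA}. The determinants in Theorem \ref{thm:B}(d) are the Meixner--Pollaczek form of the Krall--Meixner determinants of \cite{DI}.

In \S\ref{sec:Gamma} we use a technique that Bernstein, Gourevitch and Sahi \cite{BGS} applied to the coefficients of the polynomials themselves. A recurrence forces a term that is hypergeometric in one variable to be hypergeometric in all of them. Ore's theorem then writes it through Gamma functions, and a comparison of extreme poles restricts their arguments.

\subsection{Main ideas of the proofs}

The technique just described shows that $T$ is a polynomial times a product of functions of the seven variables $i,j,k,s,l,m,n$. It also shows that $\beta_n$ is a rational function of degree $0$, $1$ or $2$. It gives no control of the polynomial factor, and most of the work goes into that factor.

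In degrees $1$ and $2$ we show that the coefficients of $p_n$ have a common denominator, and then use a Riccati equation for their generating function. In degree $0$ we let $l\to\infty$ and count dimensions. For the converse, we locate the zeros and poles of each $C_k$. What remains is a symmetric function that is polynomial in two of its three variables, and hence in all three.

\subsection{Structure of the paper}

In \S\ref{sec:prel} we recall the Ore--Sato theorem. In \S\ref{sec:Gamma} we obtain the product form of $C_k$. In \S\ref{sec:unb} and \S\ref{sec:bdd} we deduce \eqref{=comb} for unbounded and bounded $\beta_n$ respectively. In \S\ref{sec:ker} we classify the operators in \eqref{=comb}. In \S\ref{sec:PfA} and \S\ref{sec:PfB} we complete the proofs of the main results. Two technical lemmas are proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prel}

The degree of a rational function is the degree of its numerator minus that of its denominator. A \emph{shift quotient} is a function $R(z)/R(z-1)$ with $R$ rational. A rational function is a shift quotient if and only if it tends to $1$ at infinity and its multiplicities add up to zero on every coset of $\Z$.

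Sequences are considered for large values of the index, and $S$ denotes the shift $y_n\mapsto y_{n+1}$. A non-zero sequence is \emph{hypergeometric} if $y_{n+1}/y_n$ is rational. Two such sequences are \emph{similar} if their ratio is rational. Over any field of characteristic zero, pairwise dissimilar hypergeometric sequences are linearly independent over the rational functions \cite{PWZ}.

\begin{thm}[Ore \cite{Ore}, Sato \cite{Sat}; see also \cite{AP}]\label{thm:OS}
Let $Q_1,Q_2,Q_3$ be non-zero rational functions of $y\in\C^3$ with $Q_a(y)Q_b(y-e_a)=Q_b(y)Q_a(y-e_b)$. Then $Q_a(y)=\Psi(y)/\Psi(y-e_a)$ for a function
\[
\Psi(y)=G(y)\prod_\nu F_\nu(\ell_\nu(y)).
\]
Here the product is finite, the $\ell_\nu$ are pairwise non-proportional primitive integer linear forms, each $F_\nu(z)$ is an exponential times a finite product of factors $\Gamma(z+c)^{\pm1}$, and $G$ is rational with no factor of the form $\ell-c$ for an integer linear form $\ell$.
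\end{thm}

\begin{lem}\label{lem:extract}
Suppose that for large $n$, $p_n/\kappa_n$ is a finite sum of terms, each a rational function of $n$ times the coefficient of $t^n$ in $\Pi(t,x)\Phi_0$ for some polynomial $\Pi$. Then \eqref{=comb} holds. Moreover, in \eqref{=comb} we may increase $\lam$ by any positive integer.
\end{lem}
\begin{proof}
The recurrence for $P_n$ turns $p_n$ into a finite combination of the $P_{n+r}$ with rational coefficients. By degree and parity, only $r=0,-2,\dots$ occur. For the last claim, $\Phi_0$ with parameter $\lam$ is a polynomial times $\Phi_0$ with parameter $\lam+1$.
\end{proof}

\section{From hypergeometric linearization to Gamma functions}\label{sec:Gamma}

\begin{lem}[Appendix \ref{app}]\label{lem:rat}
Assume (H1). There are rational functions $\beta,v_0,v_1,\dots$ and an integer $n_0$ such that:
\begin{enumerate}[(i)]
\item $\beta_n=\beta(n)$ for $n\ge n_0$;
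\item $C_k$ is regular and equal to $c_k$ at all integers $l,m\ge k+n_0$;
\item $v_k(n)$ is the coefficient of $x^{n-2k}$ in $p_n$ for $n\ge k+n_0$.
\end{enumerate}
\end{lem}

Put $\delta=\deg\beta$, and $C_k=0$ for $k<0$. The formal series $\psi(n)=\sum_{k\ge0}v_k(n)x^{n-2k}$ satisfies
\begin{equation}\label{=psi}
\begin{gathered}
x\psi(n)=\psi(n+1)+\beta(n)\psi(n-1),\\
\psi(l)\psi(m)=\sum_kC_k(l,m)\psi(l+m-2k).
\end{gathered}
\end{equation}
Expanding $xp_lp_m$ in two ways gives, for all $k\in\Z$,
\begin{equation}\label{=R}
C_k(l+1,m)-C_k(l,m)=\beta(n+2)C_{k-1}(l,m)-\beta(l)C_{k-1}(l-1,m).
\end{equation}
Write $T[l,m,n]=L(p_lp_mp_n)$. Expanding $L(xp_lp_mp_n)$ in three ways shows that
\begin{equation}\label{=W}
T[l+1,m,n]+\beta_lT[l-1,m,n]\quad\text{is symmetric in }l,m,n.
\end{equation}

\begin{lem}\label{lem:last}
If a non-zero $X\in\C(l,m)$ satisfies $\beta(l+m-a)X(l,m)=\beta(l)X(l-1,m)$ for some $a$, then $\delta=0$. In particular, $\delta=0$ if some non-zero solution of \eqref{=R} in $\C(l,m)$ vanishes for all large $k$.
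\end{lem}
\begin{proof}
Compare degrees in $m$. For the second claim, take for $X$ the last non-zero term.
\end{proof}

Assume now (H1) and (H2). Either $C_k=0$ for all large $k$, and then $\delta=0$, or $C_k\ne0$ for all large $k$. For the rest of this section we assume the latter.

\begin{lem}\label{lem:rank1}
For large $k$, the ratio $C_k(l+1,m)/C_k(l,m)$ is a rational function of $l,m,k$.
\end{lem}
\begin{proof}
The sequences $C_k(l+1,m)$, $C_k(l,m)$ and $C_k(l-1,m)$ are hypergeometric in $k$ over $\C(l,m)$. By (H2), \eqref{=R} is a linear relation among them, and the coefficients of the first and third are non-zero. If the middle coefficient is also non-zero, all three are similar and we are done.

Otherwise $f(l,m,k)=-\beta(n)$, and \eqref{=R} reads
\[
C_k(l+1,m)/C_k(l-1,m)=\beta(l)/\beta(n+1).
\]
Fix a large $k$, and let $\nu(l)$ be the leading coefficient of $C_k$ in $m$. We get $\beta(l)=\beta(\infty)\nu(l+1)/\nu(l-1)$. Put $\omega(n)=\nu(n+1)/\nu(n+2)$. When $k$ increases by $1$, the ratio in the lemma is multiplied by $\beta(n+1)/\beta(n)=\omega(n-2)/\omega(n)$. So it equals $\omega(n)$ times an element of $\C(l,m)$.
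\end{proof}

\begin{prop}\label{prop:Gamma}
There are non-zero rational functions $\varphi,\rho,R,R_1$ of one variable, a polynomial $g$ with no factor $k-c$, and non-zero constants $B_k$ with $B_{k-1}/B_k=\varphi(k)$, such that for large $k$
\begin{equation}\label{=F}
C_k=B_k\,g(l,m,k)\,R(l)R(m)R_1(n)\prod_{r=0}^{k-1}\varphi(l-r)\varphi(m-r)\prod_{r=1}^k\rho(n+r).
\end{equation}
The function $\varphi$ has leading coefficient $1$, and $\beta/(\varphi\rho)$ tends to $1$ at infinity. Moreover,
\[
(\deg\varphi,\deg\rho)\in\{(0,0),(1,0),(1,1)\}.
\]
\end{prop}
\begin{proof}
By Lemmas \ref{lem:rat} and \ref{lem:rank1}, we have $T(i,j,k)=Q_1T(i-1,j,k)$ for large $i,j,k$ outside a hypersurface, with $Q_1$ rational. Permuting the variables gives $Q_2$ and $Q_3$. Since $T\neq0$ on a Zariski dense set, these functions are unique and satisfy the hypothesis of Theorem \ref{thm:OS}. The resulting $\Psi$ satisfies \eqref{=W}, with $\beta(l)$ in place of $\beta_l$.

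\smallskip
\emph{Step 1: extreme poles.} Call the forms $i,j,k,s,l,m,n$ and their level sets \emph{special}. Let $H$ be an irreducible hypersurface that is not special. The function $\gamma\mapsto\ord_{H+\gamma}\Psi$ on $\Z^3$ takes finitely many values. Let $M$ be the set where it is minimal.

We claim that a real linear form $\ell=al+bm+cn$ can attain a maximum on $M$ only if $|a|=|b|=|c|$, that is, only if it is a multiple of $i$, $j$, $k$ or $s$. Suppose, for example, that $|a|>|b|$ and that the maximum is attained at $\gamma$. The relation \eqref{=W} for the pair $l,m$ involves four points. Translate it so that $\gamma$ is the one where $\ell$ is smallest. At the other three points $\ell$ is strictly larger, so they are not in $M$. The coefficients have order zero along all translates of $H$. Thus exactly one term has the minimal order, which is impossible.

Suppose that $H$ is a pole of $G$. Its stabilizer in $\Z^3$ has rank at most $1$, and $M$ is a finite union of cosets of the stabilizer. Some form that is not a multiple of $i,j,k,s$ vanishes on the stabilizer, contrary to the claim. So $G$ is a polynomial.

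Next let $\ell_\nu$ be not special, even up to sign. On each coset of $\Z$, the order of $F_\nu$ is eventually constant in both directions. By the claim for $\pm\ell_\nu$, both limits equal the minimum. So $F_\nu$ may be replaced by an exponential times a polynomial. Hence
\[
Q_1=\frac{g(i,j,k)}{g(i-1,j,k)}\,\rho(s)\,b_1(i)\,\nu_2(m)\,\nu_3(n),
\]
and similarly for $Q_2$ and $Q_3$. Here $g$ is a polynomial with no special factor, and $\rho,b_a,\nu_a$ are rational.

\smallskip
\emph{Step 2: the product formula.} By symmetry, the $b_a$ are proportional to each other, and so are the $\nu_a$. Move the leading coefficients of the $\nu_a$ into the $b_a$. Then $\nu_a=\nu$, and symmetry gives $b_a=b$.

For fixed large $k$ we have $Q_1/\beta(n)=C_k(l,m)/C_k(l,m-1)$. So
\[
b(m-k)\nu(m)\cdot\rho(n+k)\nu(n)/\beta(n)
\]
is a shift quotient in $m$ over $\C(l)$. The zeros and poles of the first factor do not depend on $l$, and those of the second lie in $-l+\C$. So each factor is a shift quotient up to a constant. Replacing $(b,\rho)$ by $(b/c,c\rho)$ for a suitable $c$, we get
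\[
b(z)\nu(z)=\frac{R(z)}{R(z-1)},\qquad \frac{\rho(z)\nu(z)}{\beta(z)}=\frac{R_1(z)}{R_1(z-1)}.
\]
Replacing $(b,\nu,\rho)$ by $(cb,\nu/c,c\rho)$, we give $\varphi:=1/b$ leading coefficient $1$. The two sides of \eqref{=F} now change by the same factor under a shift of $l$ or $m$, so they agree for a suitable constant $B_k$. Comparison with $Q_3$ gives $B_k/B_{k-1}=b(k)$.

\smallskip
\emph{Step 3: the degrees.} Put $d=\deg\varphi$ and $e=\deg\rho$. By \eqref{=W},
\[
\Psi(i,j+1,k+1)+\beta(j+k+1)\Psi(i+1,j,k)
\]
is symmetric in $i,j$. Divide by $\Psi(i,j,k)$ and take the leading homogeneous part. After removing a symmetric factor, we find that
\[
s^e\big(i(j+k)\big)^d+(j+k)^e(jk)^d\quad\text{is symmetric in }i,j.
\]
If $d<0$, the pole along $j+k=0$ must cancel. This requires $e=d$ and $i^{2d}+(-j^2)^d\equiv0$, which is false. If $d=0$, then $e=0$. If $d>0$, the terms linear in $k$ force $d=1$ and $(i+j)^e(i-j)=i^{e+1}-j^{e+1}$. At $(i,j)=(2,1)$ this reads $3^e=2^{e+1}-1$, so $e\in\{0,1\}$.
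\end{proof}

\section{Unbounded recurrence coefficients}\label{sec:unb}

\begin{prop}\label{prop:unb}
Assume (H1), (H2) and $\delta\ne0$. Then, after a rescaling, \eqref{=comb} holds with a Hermite or Meixner--Pollaczek family.
\end{prop}

Under these assumptions \eqref{=F} holds and $\delta\in\{1,2\}$. We first prove three lemmas.

\begin{lem}\label{lem:zero}
The function $\varphi$ has an integer zero and no integer pole.
\end{lem}
\begin{proof}
Write \eqref{=F} as $C_k=B_kX_k$. With the usual convention for products of negative length, $X_k$ is a non-zero element of $\C(l,m)$ for every $k\in\Z$. With $b=1/\varphi$, \eqref{=R} says that for large $k$
\[
b(k)\big(X_k(l+1,m)-X_k(l,m)\big)=\beta(n+2)X_{k-1}(l,m)-\beta(l)X_{k-1}(l-1,m).
\]
After division by the products in \eqref{=F}, this is an identity of rational functions of $l,m,k$. Only $b$ can have a pole along a plane $k=\text{const}$. So the identity holds at every integer $k$ where $b$ is finite. By Lemma \ref{lem:last}, $b$ has no integer zero.

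If $b$ had no integer pole either, $B_k$ would extend to non-zero values for all $k\in\Z$. Then $C_k-B_kX_k$ would be a solution of \eqref{=R} that is non-zero for $k<0$ and zero for large $k$. This contradicts Lemma \ref{lem:last}.
\end{proof}

\begin{lem}\label{lem:den}
The functions $v_k$ have a common denominator $\tau$.
\end{lem}
\begin{proof}
Fix $l_0\in\C$. Call $k\geq1$ \emph{critical} if $\ord_{l_0}v_k<\ord_{l_0}v_a$ for all $a<k$. By \eqref{=psi},
\[
C_k=\sum_{a=0}^kv_a(l)v_{k-a}(m)-\sum_{a<k}C_a\,v_{k-a}(l+m-2a).
\]
So for critical $k$, the leading Laurent coefficient of $C_k$ at $l=l_0$ is that of $v_k(l)$. In particular it does not depend on $m$. By \eqref{=F}, for large $k$ its degree in $m$ is at least $k\delta+\deg R+\deg R_1$. Hence the critical $k$ are bounded by a constant $k_1$ independent of $l_0$. Take for $\tau$ a common denominator of $v_0,\dots,v_{k_1}$.
\end{proof}

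\begin{lem}\label{lem:poly}
For every large integer $l$ we have $\psi(l)=p_l$.
\end{lem}
\begin{proof}
Fix a large integer $l$. By Lemma \ref{lem:zero} and \eqref{=F}, $C_k(l,m)=0$ for large $k$. Put $E=\psi(l)-p_l$. Then $E\psi(m)$ is a finite combination of shifts of $\psi(m)$, with coefficients in $\C(m)$. Suppose that $E\neq0$. By Lemma \ref{lem:rat}(iii), its leading term is a multiple of $x^{-a}$ with $a>0$. Write
\[
E\psi(m)=\sum_{r=0}^{r_1}e_r(m)\psi(m-a-2r),\qquad e_{r_1}\ne0.
\]
Iterating $x^{-1}\psi(m)=\psi(m-1)-\beta(m-1)x^{-1}\psi(m-2)$ shows that $\deg e_r\le r\delta$.

Put $a'=a+2r_1$. Compare the lowest terms in $xE\psi(m)=E\psi(m+1)+\beta(m)E\psi(m-1)$. This gives $e_{r_1}(m)\beta(m-a')=\beta(m)e_{r_1}(m-1)$. So $\deg e_{r_1}=a'\delta>r_1\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unb}]
Rescale so that $\beta-\beta^0$ is bounded. Here $\beta^0$ belongs to the Hermite family if $\delta=1$, and to a Meixner--Pollaczek family if $\delta=2$; for the moment any $\lam\in\C$ is allowed. Put $\omega=1$ or $\omega=1-t^2$ respectively, and $\cO=\C[t,t^{-1},\omega^{-1}]$. Primes denote derivatives in $t$, and $\theta=t\partial_t$. We have $\Phi_0'/\Phi_0\in x/\omega+\cO$.

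\smallskip
\emph{Step 1: the generating function.} Let $\psi_0(n)$ be the formal series for $P_n$. Since $\beta^0$ is a polynomial and $\beta^0(0)=0$, its coefficients are polynomials in $n$, and $\psi_0(n)=P_n$ for all integers $n\ge0$. Write $\psi(n)=\sum_kW_k(n)\psi_0(n-2k)$. Each $\tau W_k$ is a polynomial, and
\[
W_k(n+1)-W_k(n)=\beta^0(n-2k+2)W_{k-1}(n)-\beta(n)W_{k-1}(n-1).
\]
By induction, $\deg W_k\le2k-1$ for $k\ge1$.

By Lemma \ref{lem:poly}, there is $n_1$ such that $W_k(n)=0$ for all integers $n_1\le n<2k$. Multiply $\tau$ by $n(n-1)\cdots(n-n_1+1)$, make it monic, and put $d=\deg\tau$. Then
\[
\tau(n)W_k(n)=n(n-1)\cdots(n-2k+1)\,w_k(n),
\]
where the $w_k$ are polynomials, $w_0=\tau$, and $\deg w_k<d$ for $k\ge1$. Therefore
\[
\Phi:=\sum_{n\ge0}\tau(n)p_n\frac{t^n}{n!}=\sum_kt^{2k}w_k(\theta+2k)\Phi_0=Q\,\Phi_0.
\]
Here $Q\in\C[[t]][x]$ has degree $d$ in $x$ and leading coefficient $(t/\omega)^d$. It has no factor $x-x_0$ with $x_0\in\C$, because consecutive $p_n$ have no common zero.

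\smallskip
\emph{Step 2: the Riccati equation.} Write the recurrence for $\tau(n)p_n/n!$. Multiply it by a polynomial that clears denominators and vanishes at the finitely many exceptional $n$. We get
\[
x\,A_1(\theta)\Phi=A_2(\theta)\Phi'+A_3(\theta)(t\Phi).
\]
The polynomials $A_1,A_2$ are monic of the same degree $e$. The operator on the right has order $e+1$ and leading coefficient $t^e\omega$.

Put $y=\Phi'/\Phi=x/\omega+\sum_{r\ge0}y_rx^{-r}$, with $y_r\in\C((t))$. Dividing by $\Phi$ gives
\[
t^e\omega y^{e+1}-xt^ey^e+\dots=0,
\]
where the omitted terms have total degree at most $e$ in $x,y,y',\dots$ and coefficients in $\C[t]$. The coefficient of $x^{e-r}$ expresses $t^e\omega^{1-e}y_r$ as a differential polynomial over $\cO$ in $y_0,\dots,y_{r-1}$. So all $y_r$ lie in $\cO$. Hence the monic polynomial $\tilde Q=(\omega/t)^dQ$ satisfies
\begin{equation}\label{=logder}
\tilde Q'/\tilde Q\in x^{-1}\cO[[x^{-1}]].
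\end{equation}

\smallskip
\emph{Step 3: rationality.} A power series over $\C(t)$ that is rational over a larger field is rational over $\C(t)$. So $\tilde Q'/\tilde Q=U/V$, with $U,V\in\C(t)[x]$ coprime and $V$ monic. Factor $\tilde Q=\prod\pi_a^{m_a}$ into monic irreducibles over $\C((t))$. No $\pi_a$ has constant coefficients, so $\pi_a$ does not divide $\pi_a'$. Thus $V=\prod\pi_a$. As in the Rothstein--Trager algorithm, for each positive integer $m$
\[
\prod_{m_a=m}\pi_a=\gcd(V,U-mV')\in\C(t)[x].
\]
So $\tilde Q\in\C(t)[x]$. By \eqref{=logder} and descending induction, each coefficient of $\tilde Q$ has its derivative in $\cO$, and hence lies in $\cO$.

Since $Q$ is regular at $t=0$, the function $\omega^MQ$ is a polynomial for large $M$. The function $\omega^{-M}\Phi_0$ is again a classical generating function, with $\lam$ replaced by $\lam+M$. Lemma \ref{lem:extract} completes the proof.
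\end{proof}

\section{Bounded recurrence coefficients}\label{sec:bdd}

\begin{prop}\label{prop:bdd}
Assume (H1), (H2) and $\delta=0$. Then, after a rescaling, \eqref{=comb} holds with a Gegenbauer family.
\end{prop}

We will need the following lemma.

\begin{lem}[Appendix \ref{app}]\label{lem:pi}
Let $H\in\C[i,k]$ have degree $d$, and let $\hat B(i)\in i^\mu(1+i^{-1}\C[[i^{-1}]])$. Write
\[
H(m-k,k)\hat B(m-k)=m^{\mu+d}\sum_{r\ge0}\pi_r(k)m^{-r}.
\]
Then $\pi_r$ is a polynomial of degree at most $r$. If $H(i,k)\hat B(i)$ is not a polynomial, then $r-\deg\pi_r$ is a finite constant for large $r$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:bdd}]
Rescale so that $\beta(\infty)=1$, and write
\[
p_m(z+z^{-1})=\sum_{k=0}^m\gamma(m,k)z^{m-2k},\qquad \gamma(m,k)=\gamma(m,m-k).
\]
Since $\beta_l\to1$, we have $c_k(l,m)\to\gamma(m,k)$ as $l\to\infty$. So $\gamma_k(m):=\lim_{l\to\infty}C_k(l,m)$ is a rational function. It satisfies
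\begin{equation}\label{=gam}
\gamma_k(m+1)-\gamma_k(m)=\gamma_{k-1}(m)-\beta(m)\gamma_{k-1}(m-1).
\end{equation}
By descending induction on $m$, it equals $\gamma(m,k)$ for $m\ge k+n_0$.

In \eqref{=F}, both $\varphi$ and $\rho$ tend to $1$. Letting $l\to\infty$, we get a polynomial $H$ such that for large $k$
\begin{equation}\label{=gamF}
\gamma_k(m)=B_k\,H(m-k,k)\,R(m)\prod_{r=0}^{k-1}\varphi(m-r).
\end{equation}
If $C_k=0$ for large $k$, we take $H=0$ and $B_k=\varphi=R=1$. For large $i$ and $k$, \eqref{=gamF} reads $\gamma(m,k)=H(i,k)B_iB_kR(m)/B_m$. So $H$ is symmetric.

\smallskip
\emph{Claim.} There are a number $\lam$, equal to $1$ or not an integer, a symmetric polynomial $\tilde H$ and a rational function $\tilde R$ such that
\begin{equation}\label{=claim}
\gamma(m,k)=\tilde R(m)\,\tilde H(i,k)\,B^0_iB^0_k/B^0_m,\qquad B^0_k:=(\lam)_k/k!,
\end{equation}
for large $i,k$. If $\lam\notin\Z$, this holds for all $0\le k\le m$ when $m$ is large.

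\smallskip
Let $\hat B(i)=i^\mu(1+O(1/i))$ be the formal solution of $\hat B(i-1)/\hat B(i)=\varphi(i)$. Suppose first that $H(i,k)\hat B(i)$ is a polynomial. Then $H=0$, or $\hat B$ is rational and $H(i,k)\hat B(i)\hat B(k)$ is a polynomial by symmetry. In both cases the claim holds with $\lam=1$.

Suppose now that it is not a polynomial. The degrees of the $\gamma_k$ are bounded, so we can expand
\[
\sum_k\gamma_k(m)w^k=\sum_r\psi_r(w)m^{-r},
\]
with $r$ bounded below. Write $\beta=1+\epsilon/m+\cdots$. By \eqref{=gam}, $(r-(r+\epsilon)w)\psi_r$ is a combination of the $\psi_a$ and $w\psi_a$ with $a<r$. So the first non-zero term is $\psi_0$, we have $\epsilon=0$, and every $\psi_r$ lies in $\psi_0\cdot\C[(1-w)^{-1}]$.

Multiply the expansion by the Laurent series $m^{-\mu-d}\hat B(m)/R(m)$, and call its new coefficients $F_r(w)$. They also lie in $\psi_0\cdot\C[(1-w)^{-1}]$, and the first non-zero one is a constant multiple of $\psi_0$. By \eqref{=gamF} there is $k_0$, independent of $r$, such that
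\[
F_r=\sum_{k\ge k_0}\pi_r(k)B_kw^k+(\text{a polynomial of degree}<k_0),
\]
with $\pi_r$ as in Lemma \ref{lem:pi} and $\pi_r=0$ for $r<0$.

Let $\mathcal F_K$ be the span of the $F_r$ with $r\le K$. By Lemma \ref{lem:pi}, both $\mathcal F_K$ and $w\partial_w\mathcal F_K$ have dimension at least $K-O(1)$. They lie in the space of series of the above form with $\deg\pi\le K+1$, which has dimension $K+O(1)$. So they meet non-trivially for large $K$. Hence $\psi_0$ has a rational logarithmic derivative.

Since $\varphi\to1$, the series $\psi_0$ also satisfies a Fuchsian equation with singular points $0,1,\infty$. It is holomorphic at $0$. Therefore it is a polynomial times a power of $1-w$. So for some $\lam$, all $F_r$ lie in the span of the functions $(1-w)^{-\lam-a}$ with $a\ge0$.

If $\lam\notin\Z$, the coefficient of $w^k$ in $F_r$ is therefore a polynomial in $k$ times $B_k^0$, for all $k\ge0$. If $\lam\in\Z$, it is a polynomial for large $k$, and we reset $\lam=1$. In both cases $B_k=\eta(k)B_k^0$ for large $k$, with $\eta$ rational, and all $\eta\pi_r$ are polynomials. Dividing the expansion in Lemma \ref{lem:pi} by $\hat B(m-k)$, we see that $\eta(k)H(i,k)$ is a polynomial. By symmetry, so is $\tilde H=\eta(i)\eta(k)H$. This gives \eqref{=claim} with $\tilde R=R/\eta$.

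If $\lam\notin\Z$, the coefficient of $w^k$ in $F_r$ is $(\eta\pi_r)(k)B^0_k$ for all $k\ge0$. So $\gamma_k(m)$ is given by \eqref{=claim} for all $k\geq0$. For large $m$ this covers $k\le m/2$, and symmetry gives the rest. The claim is proved.

\smallskip
Now put $t_1=tz$, $t_2=t/z$ and $x=z+z^{-1}$. Since $\tilde H$ is symmetric,
\begin{align*}
\sum_{i,k\ge0}\tilde H(i,k)B^0_iB^0_kt_1^it_2^k&=\tilde H(t_1\partial_{t_1},t_2\partial_{t_2})\big((1-t_1)(1-t_2)\big)^{-\lam}\\
&=\frac{\Pi(t,x)}{(1-xt+t^2)^{\lam+M}}
\end{align*}
for a polynomial $\Pi$ and any large integer $M$. If $\lam\notin\Z$, then for large $m$ the polynomial $p_m$ is $\tilde R(m)/B^0_m$ times the coefficient of $t^m$. If $\lam=1$, we must add finitely many terms $z^{m-2k}+z^{2k-m}$, with $k$ fixed and with coefficients rational in $m$. These have generating functions of the same form, because $\sum_m(z^m+z^{-m})t^m=(2-xt)/(1-xt+t^2)$. Lemma \ref{lem:extract} completes the proof.
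\end{proof}

\section{Classification of the kernels}\label{sec:ker}

In this section we assume \eqref{=comb}. We may assume that $a_N\ne0$, where $a_0=1$, and by Lemma \ref{lem:extract} that $\operatorname{Re}\lam>1$. Put $D=\sum_ra_r(n)S^{-2r}$. Expand $xp_n=p_{n+1}+\beta_np_{n-1}$ in the basis $\{P_n\}$. This shows that $\beta_n$ is given by a rational function $\beta$ for large $n$, and that
\begin{equation}\label{=inter}
(S+\beta S^{-1})D=D(S+\beta^0S^{-1}),\qquad \beta(n)=\beta^0(n-2N)\frac{a_N(n)}{a_N(n-1)}.
\end{equation}
Let $V$ be the space of sequences $Y$ with $D(\kappa Y)=0$ for large $n$. It has dimension $2N$ and determines $D$. It is stable under $J_0=\kappa^{-1}(S+\beta^0S^{-1})\kappa$ and under multiplication by $(-1)^n$. Consecutive $p_n$ have no common zero, so
\begin{equation}\label{=nocommon}
P_n(x_0)/\kappa_n\notin V\quad\text{for every }x_0\in\C.
\end{equation}
Let $\cE_N$ be the space of even polynomials in $u$ of degree less than $2N$.

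\begin{prop}\label{prop:ker}
We have $V=V^+\oplus(-1)^nV^+$, with $V^+$ as follows.
\begin{enumerate}[(a)]
\item For the Hermite family, $V^+=0$.
\item For a Meixner--Pollaczek family, $V^+$ is spanned by some of the $q_a$.
\item For a Gegenbauer family with $2\lam\notin\Z$, $V^+=\cE_N$.
\item For a Gegenbauer family with $\lam-\frac12=\alpha\in\Z$, we have $N\le\alpha$. The space $V^+$ is killed by $(J_0-2)^N$ and consists of even polynomials in $u$.
\item For a Gegenbauer family with $\lam\in\Z$, $V^+$ is spanned by sequences $\zeta^n\cdot(\text{polynomial})$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:mono}
Suppose that $\Phi_0(t,x_0)=(1-t/t_1)^{-\mu_1}(1-t/t_2)^{-\mu_2}$, with $t_1\ne t_2$ and $\mu_2\notin\Z_{\le0}$. Let $Y$ be killed by a product of operators $S-\eta(n)$, with $\eta$ rational and $\eta(\infty)=1/t_1$. If $(J_0-x_0)Y\in t_1^{-n}\C[n]$, then $Y\in t_1^{-n}\C[n]$.
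\end{lem}
\begin{proof}
Let $\cY=\sum Y_nt^n$, summed over large $n$. By the first assumption on $Y$, it satisfies a linear differential equation whose only finite singular points are $0$ and $t_1$. By the second, $\cY'-(\Phi_0'/\Phi_0)\cY$ is rational. So continuation around $t_1$ changes $\cY$ by a constant multiple of $\Phi_0$. This multiple continues holomorphically to $t_2$, so it is zero. Thus $\cY$ is single-valued and holomorphic off $t_1$. The first-order equation shows that it has moderate growth, so it is rational.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ker}]
Let $Y\in V$ be an eigenvector of $J_0$ with eigenvalue $x_0$. Divide $\kappa^{-1}D\kappa$ on the right by $J_0-x_0$. The remainder has the form $r_1(n)S+r_0(n)$. It is non-zero by \eqref{=nocommon}, and it kills $Y$. So $Y$ is hypergeometric, and the eigenspace in $V$ is one-dimensional. Put $\eta(n)=Y_{n+1}/Y_n$. If $\tilde Y\in V$ and $(J_0-x_0)\tilde Y=Y$, the same division shows that $(S-\eta)\tilde Y$ is a rational multiple of $Y$.

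\smallskip
(a) The ratio $\eta_1$ of consecutive terms of $\kappa Y$ would satisfy $\eta_1(n)+n/\eta_1(n-1)=x_0$. This is impossible by degrees.

\smallskip
(b) By \eqref{=JM}, $\eta(\infty)=\pm1$. After multiplying by $(-1)^n$ we may assume that $\eta(\infty)=1$. Two hypergeometric solutions whose ratios tend to $1$ are proportional. Indeed, otherwise the ratio of consecutive values of their Casoratian would tend to $1$, whereas by \eqref{=JM} it tends to $-1$.

Take $t_1=1$ and $\mu_2=\lam-x_0/2$. If $\mu_2\in\Z_{\le0}$, then $P_n(x_0)/n!$ is such a solution, so it is proportional to $Y$. This contradicts \eqref{=nocommon}. So Lemma \ref{lem:mono} applies, and $Y$ is a polynomial. It also shows that any $\tilde Y$ as above is a polynomial. Since $J_0$ is diagonalizable on $\C[n]$, there is no such $\tilde Y$. So $V$ is spanned by eigenvectors, which proves (b).

\smallskip
For the Gegenbauer family we first describe the generalized eigenvectors at $x=2$. The sequences
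\[
Y^{(r)}=\partial_x^r(P_n/\kappa_n)\big|_{x=2}=\text{const}\cdot\frac{\Gamma(u+\lam+r)}{\Gamma(u-\lam-r+1)}
\]
satisfy $(J_0-2)Y^{(r)}=rY^{(r-1)}$. Also, $J_0$ preserves even polynomials in $u$, and
\begin{equation}\label{=lower}
(J_0-2)u^{2a}=2a(2a+1-2\lam)u^{2a-2}+\cdots.
\end{equation}
If $2\lam\notin\Z$, the $Y^{(r)}$ are similar to each other and not rational. If $\lam\in\Z$, they are odd polynomials in $u$. If $\lam=\alpha+\frac12$ with $\alpha\in\Z$, they are even polynomials of degree $2\alpha+2r$. Counting dimensions, we get
\begin{equation}\label{=gen}
\ker(J_0-2)^K=\cE_K\oplus\operatorname{span}\{Y^{(r)}:r<K\},
\end{equation}
provided in the last case that $K\le\alpha$.

Suppose that $\lam\notin\Z$ and $x_0\ne\pm2$. By \eqref{=JG}, $1/\eta(\infty)$ is a root $t_1$ of $1-x_0t+t^2$. By Lemma \ref{lem:mono}, $\cY$ has a pole of some finite order at $t_1$. Since $(1-x_0t+t^2)\cY'+\lam(2t-x_0)\cY$ is a polynomial, this order equals $\lam$, which is absurd. So for $\lam\notin\Z$ the only eigenvalues are $\pm2$. Let $V^+$ be the generalized eigenspace for $2$. It is a single Jordan block of size $N$.

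\smallskip
(c) Decompose an element of $V^+$ by \eqref{=gen}. The two components are dissimilar or zero, so each lies in $V$. If the second were non-zero, a power of $J_0-2$ would give $Y^{(0)}\in V$, contrary to \eqref{=nocommon}. So $V^+=\cE_N$.

\smallskip
(d) By \eqref{=gen}, it is enough to show that $N\le\alpha$. Put $H_n=\sum_{r=1}^{n+\alpha}1/r$ and $\Pi(v)=\prod_{r=1}^\alpha(v^2-r^2)/(2\alpha)!$. Since $Y^{(0)}_n=(n+1)_{2\alpha}/(2\alpha)!$, we have
\[
(J_0-2)\big(HY^{(0)}\big)=\frac{\Pi(u+\frac12)-\Pi(u-\frac12)}{u}.
\]
This is an even polynomial of degree exactly $2\alpha-2$. By \eqref{=lower}, $(J_0-2)^\alpha(HY^{(0)})$ is a non-zero constant.

Suppose that $N>\alpha$. Then some $Z\in V^+$ has $(J_0-2)^\alpha Z=c+c'Y^{(0)}\neq0$, and $c\ne0$ by \eqref{=nocommon}. By \eqref{=gen}, $Z$ is a non-zero multiple of $HY^{(0)}$ plus a polynomial. The differences $H_n-H_{n-2r}$ are rational and $H_n$ is not. So $Y^{(0)}\in V$, a contradiction.

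\smallskip
(e) Let $x=z+z^{-1}\ne\pm2$. The partial fraction expansion of $\Phi_0$ gives
\[
P_n/\kappa_n=z^nA(n,z)+z^{-n}A(n,z^{-1}),
\]
with $A$ a non-zero polynomial in $n$ that is rational in $z$. The two summands are dissimilar, so each is an eigenvector. Their derivatives in $z$ span the generalized eigenspace. Together with \eqref{=gen}, this shows that every element of $V$ is a sum of terms $\zeta^n\cdot(\text{polynomial})$. By dissimilarity each term lies in $V$. Choose one $\zeta$ from each pair $\pm\zeta$ to get $V^+$.
\end{proof}

In all cases Cramer's rule shows that, for large $n$, $p_n$ is a multiple of \eqref{=Cas} for a basis $f_1,\dots,f_N$ of $V^+$.

\begin{lem}\label{lem:refl}
In cases (b), (c) and (d) of Proposition \ref{prop:ker}, put $\lam'=\lam-N$. Then $\beta(1-2\lam'-n)=\beta(n)$.
\end{lem}
\begin{proof}
Choose the $f_a$ to be even or odd in $u$. Then $\Delta(n)=\det(f_a(n-2r))_{a,r=1}^N$ satisfies $\Delta(2-2\lam'-n)=\pm\Delta(n)$. By Cramer's rule,
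\[
a_N(n)=(-1)^N\frac{\kappa_n\,\Delta(n+2)}{\kappa_{n-2N}\,\Delta(n)}.
\]
By \eqref{=inter}, $\beta(n)$ is the product of $\dfrac{\Delta(n+2)\Delta(n-1)}{\Delta(n)\Delta(n+1)}$ and
\begin{equation}\label{=beta}
-n(n+2\lam'-1)\qquad\text{or}\qquad\frac{n(n+2\lam'-1)}{(n+\lam'+N-1)(n+\lam'-N)},
\end{equation}
for Meixner--Pollaczek and Gegenbauer families respectively. Both factors are invariant under the reflection.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:PfA}

Propositions \ref{prop:unb} and \ref{prop:bdd} show that (i) implies (ii). Assume (ii), and keep the notation of \S\ref{sec:ker}. In the Hermite case $p_n=P_n$ for large $n$. Then this holds for all $n$, because $p_{n+1}$ and $p_n$ determine $p_{n-1}$. So $c_k=k!\binom lk\binom mk$, and (i) holds.

In the other cases, each coefficient of $p_n$ at a fixed distance from the top is rational for large $n$. So (H1) holds, and with it Lemma \ref{lem:rat} and \eqref{=psi}--\eqref{=R}. Define a symmetric function $\Theta$ of $i,j,k$ by
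\[
\Theta=(-1)^s\,\Gamma(s+2\lam')\,\frac{l!\,m!\,n!}{i!\,j!\,k!}
\]
in case (b) of Proposition \ref{prop:ker}, by
\[
\Theta=\frac{\Gamma(s+2\lam')}{\Gamma(s+\lam'+1)}\prod_{y=i,j,k}\frac{\Gamma(y+\lam')}{y!}\prod_{y=l,m,n}\frac{y!}{\Gamma(y+\lam')}
\]
in cases (c) and (d), and by $\Theta=1$ in case (e). Condition (H2) follows at once from the next proposition.

\begin{prop}\label{prop:shape}
There are a symmetric polynomial $g$ and a non-zero polynomial $\sigma$ such that for large $i,j,k$
\[
T(i,j,k)=\frac{g(i,j,k)}{\sigma(l)\sigma(m)\sigma(n)}\,\Theta(i,j,k).
\]
\end{prop}
\begin{proof}
It is enough to find $\sigma$ such that, for each large $k$, the function $g:=T\sigma(l)\sigma(m)\sigma(n)/\Theta$ is a polynomial in $i,j$ of degree bounded independently of $k$. Indeed, $g$ is symmetric, so it is then a polynomial of bounded degree in $k$ for fixed $i,j$. Lagrange interpolation in $k$ shows that it is a polynomial.

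\smallskip
\emph{Step 1: degrees.} We claim that $\deg C_k\le3k$ if $\delta=2$, and $\deg C_k\le0$ if $\delta=0$. In the first case, the right side of \eqref{=R} has degree at most $\deg C_{k-1}+2$. In the second, $\beta-1$ has negative degree, so the right side has degree at most $\deg C_{k-1}-1$. The same bounds hold for the difference in $m$. A rational function of positive degree $e$ has a difference of degree $e-1$ in $l$ or in $m$. The claim follows by induction.

\smallskip
\emph{Step 2: the dual series.} Let $\Res$ denote the coefficient of $x^{-1}$. There is a unique series $\psi^*(n)\in x^{-n-1}\C(n)[[x^{-2}]]$ such that $\Res\psi(n+2a)\psi^*(n)$ is $1$ for $a=0$, and $0$ for all other integers $a$. It satisfies
\begin{gather}
C_k(l,m)=\Res\psi(l)\psi(m)\psi^*(n),\label{=res}\\
x\psi^*(n)=\psi^*(n-1)+\beta(n+1)\psi^*(n+1).\label{=dual}
\end{gather}
The leading coefficient of any solution of \eqref{=dual} in $x^{c-n}\C(n)[[x^{-2}]]$ is periodic, hence constant. So any two non-zero solutions of this form differ by a factor independent of $n$.

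We have $\psi=D\psi_0$, where $\psi_0$ is the formal series for $P_n$. For a Meixner--Pollaczek family the coefficients of $\psi_0$ are polynomials. For a Gegenbauer family they are
\begin{equation}\label{=v0}
v_k^0(n)=\frac{(-1)^k\,n(n-1)\cdots(n-2k+1)}{k!\,(n+\lam-1)\cdots(n+\lam-k)}.
\end{equation}

\smallskip
\emph{Step 3: case (e).} Here the functions \eqref{=v0} have a common denominator, and hence so do the $v_k$. Also, $\beta^0(n)=h^0(n)/h^0(n-1)$ with $h^0$ rational. By \eqref{=inter}, $h_n$ is a constant multiple of $h(n):=h^0(n-2N)a_N(n)$ for large $n$.

Since $\beta^0(1-2\lam-n)=\beta^0(n)$, the series $h(n)^{-1}D\big(h^0(n)\psi_0(-2\lam-n)\big)$ is a non-zero solution of \eqref{=dual}. So the coefficients of $\psi^*$ have a common denominator too. By \eqref{=res} and Step 1, there is $\sigma$ such that $h(n)C_k\,\sigma(l)\sigma(m)\sigma(n)$ is a polynomial of bounded degree, as required.

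\smallskip
\emph{Step 4: cases (b), (c), (d).} Put $\bar n=-2\lam'-n$. By Lemma \ref{lem:refl}, $\psi(\bar n)$ solves \eqref{=dual}. So
\[
C_k=\Res\, W(x)\,\psi(l)\psi(m)\psi(\bar n)
\]
for a series $W$ independent of $l,m,k$. In particular, $C_k$ is a \emph{symmetric} function of $l,m,\bar n$ on the plane $l+m+\bar n=2k-2\lam'$.

Let $\tau$ be a common denominator of the $a_r$. Put $d_k=1$ in case (b), and $d_k(y)=\prod_{r=1}^{k+N}(y+\lam-r)$ otherwise. Then $\tau d_kv_a$ is a polynomial for $a\le k$.

There is $n_1$ such that $\psi(l)=p_l$ for all integers $l\ge n_1$; in the Gegenbauer case this follows from \eqref{=v0} and $\lam\notin\Z$. So $C_k$ vanishes on the lines $l=n_1,\dots,k-1$. By symmetry it vanishes on the corresponding lines for $m$ and $\bar n$. Put $e_k(y)=\prod_{r=n_1}^{k-1}(y-r)$. For $k\ge n_1$ we conclude that
\[
C_k=g_k(l,m)\prod_{y=l,m,\bar n}\frac{e_k(y)}{\tau(y)d_k(y)},
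\]
with $g_k$ a polynomial. By Step 1, its degree is bounded independently of $k$.

It remains to identify the product. We have
\[
e_k(l)=\frac{(l-n_1)!}{j!},\qquad e_k(\bar n)=(-1)^{k-n_1}\frac{\Gamma(s+2\lam')}{\Gamma(n+2\lam'+n_1)},
\]
and in the Gegenbauer case
\[
d_k(l)=\frac{\Gamma(l+\lam)}{\Gamma(j+\lam')},\qquad d_k(\bar n)=(-1)^{k+N}\frac{\Gamma(s+\lam'+1)}{\Gamma(n+\lam'-N+1)}.
\]
The formulas for $m$ are the same as those for $l$, with $i$ in place of $j$. By \eqref{=beta}, $h_n$ is similar to $(-1)^nn!\,\Gamma(n+2\lam')$ in case (b), and to $n!\,\Gamma(n+2\lam')/\Gamma(n+\lam')^2$ otherwise. Hence
\[
T=\epsilon_k\,g_k(l,m)\,r_1(l)r_1(m)r_2(n)\,\Theta,
\]
where $\epsilon_k$ is a constant and $r_1,r_2$ are rational functions independent of $k$. Take for $\sigma$ a common denominator of $r_1$ and $r_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:B} and Corollary \ref{cor:C}}\label{sec:PfB}

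Let $L_0$ be the functional of the classical family $P$. For a polynomial $\pi$, write $\pi L$ for the functional $q\mapsto L(\pi q)$.

\begin{lem}\label{lem:crit}
Suppose that $\pi L$ is a multiple of $L_0$, where $\deg\pi=2N$. Suppose also that $L(P_n)/\kappa_n=(1+(-1)^n)e(n)$ for large $n$, where $e$ lies in a $J_0$-invariant space of polynomials of dimension at most $N$. Then \eqref{=comb} holds.
\end{lem}
\begin{proof}
Let $\tilde p_n$ be the monic multiple of the determinant \eqref{=Cas} formed from a basis of this space. It has the form \eqref{=comb}. The sequence $L(x^rP_n)/\kappa_n$ is obtained from $(1+(-1)^n)e$ by applying $J_0^r$. So $L(x^r\tilde p_n)=0$ for $r<2N$ and large $n$. Also, $L(\pi q\tilde p_n)=0$ if $\deg q<n-2N$, by the orthogonality of the $P_n$. Thus $\tilde p_n$ is orthogonal to all polynomials of smaller degree, and $\tilde p_n=p_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
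Suppose that the family has hypergeometric linearization. Apply Theorem \ref{thm:A} and Proposition \ref{prop:ker}. Cases (a), (b) and (e) of the proposition give cases (a), (d) and (e) of the theorem.

Consider case (c) of the proposition. The Gegenbauer family with parameter $\lam-N$ also satisfies \eqref{=comb}, with the same $P$ and $N$, by the contiguity relation between the parameters $\lam-1$ and $\lam$. So it has the same $V$ and the same $D$, and it coincides with $\{p_n\}$. This is case (b) of the theorem.

Consider case (d) of the proposition, and put $\pi=(x^2-4)^N$. Since $L(p_n)=0$ for $n>0$, the sequence $L(P_n)/\kappa_n$ lies in $V$. So $L(\pi P_n)=0$ for large $n$, and $\pi L=\tilde\pi L_0$ for a non-zero polynomial $\tilde\pi$. For large $n$, the least $r$ with $L(\pi x^rp_n)\ne0$ is $n-2N$. By \eqref{=comb}, the least $r$ with $L_0(\tilde\pi x^rp_n)\ne0$ is $n-2N-\deg\tilde\pi$. So $\tilde\pi$ is constant. Hence $L$ is a non-zero multiple of $(4-x^2)^{\alpha-N}dx$ plus a functional killed by $\pi$. Since $\alpha-N\ge0$, this is case (c) of the theorem.

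Conversely, the families (a), (b), (d) and (e) satisfy \eqref{=comb}. In case (c), choose $N$ such that $\pi=(x^2-4)^N$ kills the distribution, and take $\lam=\alpha+N+\frac12$. Then $\pi L$ is a multiple of $L_0$. So the sequence $L(P_n)/\kappa_n$ is killed by $(J_0^2-4)^N$, and it vanishes for odd $n$. It therefore equals $(1+(-1)^n)e$ with $(J_0-2)^Ne=0$. By \eqref{=gen}, all $J_0^re$ are polynomials, and they span a space of dimension at most $N$. Now Lemma \ref{lem:crit} and Theorem \ref{thm:A} apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Part (i) is contained in Theorem \ref{thm:B}(c).

For (ii), let $L_\mu$ be the Meixner--Pollaczek functional with parameter $\mu$, and put $\pi_a=x^2-4(\mu+a)^2$. After a rescaling, $L$ is a multiple of $\prod_{a\in F}\pi_a\cdot L_\mu$. Choose $M$ with $F\subset\{0,\dots,M-1\}$, and let $P$ have parameter $\lam=\mu+M$. Let $\pi$ be the product of the $\pi_a$ with $a<M$ and $a\notin F$. By the functional equation of $\Gamma$, $\pi L$ is a multiple of $L_0$.

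We have $L_\mu(\Phi_0)=(1-t^2)^{-M}$. So $L_\mu(P_n)/n!=(1+(-1)^n)e(n)$, with $e$ a polynomial of degree less than $M$. Thus $e$ is a combination of $q_0,\dots,q_{M-1}$, whose eigenvalues are $-2(\mu+a)$ for $0\le a<M$. Passing from $L_\mu$ to $L$ applies $\prod_{a\in F}\pi_a(J_0)$ to $e$. The result lies in the span of $M-|F|=\frac12\deg\pi$ of the $q_a$. Again Lemma \ref{lem:crit} and Theorem \ref{thm:A} apply.
\end{proof}

\appendix
\section{Proofs of the technical lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:rat}]
The coefficient of $x^{n-2}$ in $p_n$ is $-(\beta_1+\dots+\beta_{n-1})$. It follows that $c_1(l,m+1)-c_1(l,m)=\beta_{l+m}-\beta_m$. Fixing a large $m$ gives (i), and we take $n_0\ge1$.

The $c_k$ and the $C_k$ both satisfy \eqref{=R} and its analogue in $m$. Use induction on $k$, and then descending induction on $l$ and on $m$. This gives (ii).

Let $v_k(n)$ denote, for the moment, the actual coefficient of $x^{n-2k}$ in $p_n$. Assume that $v_0,\dots,v_{k-1}$ are rational for large $n$. Then so is
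\begin{equation}\label{=vrec}
e(n):=v_k(n+1)-v_k(n)=-\beta_nv_{k-1}(n-1).
\end{equation}
Comparing coefficients in \eqref{=lin} shows that $r(l,m)=v_k(l+m)-v_k(l)-v_k(m)$ is rational for large $l,m$. We have
\[
r(l,m+1)-r(l,m)=e(l+m)-e(m).
\]
Expand in partial fractions in $m$, and keep the terms whose poles do not depend on $l$. This shows that the proper part of $e$ is the difference of a rational function. So is its polynomial part. Hence $v_k$ is rational for large $n$. Descending induction in \eqref{=vrec} gives the range in (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pi}]
Split $H(i,k)\hat B(i)$ into homogeneous components. The one of degree $\mu+d-a$ is a finite sum $\sum_bc_{a,b}k^bi^{\mu+d-a-b}$. With $i=m-k$ and $y=k/m$, it equals $m^{\mu+d-a}U_a(y)$, where
\[
U_a(y)=\sum_bc_{a,b}\,y^b(1-y)^{\mu+d-a-b}.
\]
So $\pi_r(k)=\sum_{a\le r}u_{a,r-a}k^{r-a}$, where $u_{a,b}$ is the coefficient of $y^b$ in $U_a$. In particular, $\deg\pi_r\le r$.

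If $U_a\neq0$, its order at $y=1$ is the least exponent of $i$ in the corresponding component. So if all $U_a$ are polynomials, then only non-negative integer powers of $i$ occur, and $H\hat B$ is a polynomial.

Otherwise, let $a$ be least such that $U_a$ is not a polynomial. It is a polynomial times a power of $1-y$, so $u_{a,b}\ne0$ for all large $b$. The earlier components affect only finitely many $\pi_r$. Hence $\deg\pi_r=r-a$ for large $r$.
\end{proof}

\begin{thebibliography}{PWZ}

\bibitem[AP]{AP} S.~A. Abramov and M. Petkov\v{s}ek, \emph{On the structure of multivariate hypergeometric terms}, Adv. Appl. Math. 29 (2002), 386--411.

\bibitem[Ask]{Ask} R. Askey, \emph{Orthogonal Polynomials and Special Functions}, SIAM, Philadelphia, 1975.

\bibitem[BGS]{BGS} J. Bernstein, D. Gourevitch and S. Sahi, \emph{On the classification of hypergeometric families of orthogonal polynomials on the real line}, arXiv:2401.14715.

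\bibitem[Coh]{Coh} H.~S. Cohl (ed.), \emph{Report from the Open Problems Session at OPSFA13}, SIGMA 12 (2016), 071.

\bibitem[CR]{CR} H.~S. Cohl and L. Ritter, \emph{Two-dimensional contiguous relations for linearization coefficients of orthogonal polynomials in the Askey-scheme}, arXiv:2206.05230.

\bibitem[Dou]{Dou} J. Dougall, \emph{A theorem of Sonine in Bessel functions, with two extensions to spherical harmonics}, Proc. Edinburgh Math. Soc. 37 (1919), 33--47.

\bibitem[DI]{DI} A.~J. Dur\'an and M.~D. de la Iglesia, \emph{Constructing bispectral orthogonal polynomials from the classical discrete families of Charlier, Meixner and Krawtchouk}, Constr. Approx. 41 (2015), 49--91.

\bibitem[GY]{GY} F.~A. Gr\"unbaum and M. Yakimov, \emph{Discrete bispectral Darboux transformations from Jacobi operators}, Pacific J. Math. 204 (2002), 395--431.

\bibitem[Hyl]{Hyl} E.~A. Hylleraas, \emph{Linearization of products of Jacobi polynomials}, Math. Scand. 10 (1962), 189--200.

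\bibitem[IKZ]{IKZ} M.~E.~H. Ismail, A. Kasraoui and J. Zeng, \emph{Separation of variables and combinatorics of linearization coefficients of orthogonal polynomials}, arXiv:1112.0970.

\bibitem[Koo]{Koo} T.~H. Koornwinder, \emph{Orthogonal polynomials with weight function $(1-x)^\alpha(1+x)^\beta+M\delta(x+1)+N\delta(x-1)$}, Canad. Math. Bull. 27 (1984), 205--214.

\bibitem[Kra]{Kra} H.~L. Krall, \emph{Certain differential equations for Tchebycheff polynomials}, Duke Math. J. 4 (1938), 705--718.

\bibitem[Mar]{Mar} C. Markett, \emph{Linearization of the product of symmetric orthogonal polynomials}, Constr. Approx. 10 (1994), 317--338.

\bibitem[Ore]{Ore} O. Ore, \emph{Sur la forme des fonctions hyperg\'eom\'etriques de plusieurs variables}, J. Math. Pures Appl. 9 (1930), 311--326.

\bibitem[PWZ]{PWZ} M. Petkov\v{s}ek, H.~S. Wilf and D. Zeilberger, \emph{$A=B$}, A K Peters, Wellesley, 1996.

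\bibitem[Rah]{Rah} M. Rahman, \emph{A non-negative representation of the linearization coefficients of the product of Jacobi polynomials}, Canad. J. Math. 33 (1981), 915--928.

\bibitem[Sat]{Sat} M. Sato, \emph{Theory of prehomogeneous vector spaces (algebraic part)}, notes by T. Shintani, translated by M. Muro, Nagoya Math. J. 120 (1990), 1--34.

\bibitem[Zen]{Zen} J. Zeng, \emph{Weighted derangements and the linearization coefficients of orthogonal Sheffer polynomials}, Proc. London Math. Soc. 65 (1992), 1--22.

\end{thebibliography}

\end{document}
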